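# The noncommutative Painlevé II hierarchy is the Airy equation between two resolvents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarricone proved that the Fredholm determinant of the squared matrix Airy Hankel operator of order $n$ is governed by the $n$-th fully noncommutative Painlevé II equation, and found a Lax pair for that equation. We give a short elementary proof. Multiplying the linear Airy equation by two resolvents and evaluating the kernel at the origin gives the Painlevé equation, for all $n$ at once. No Riemann–Hilbert problem is needed.

## 1. The theorem

Fix $n,r\ge1$ and a complex $r\times r$ matrix $C=(c_{jk})$. Let $s=(s_1,\dots,s_r)$ and $S=\operatorname{diag}(s_1,\dots,s_r)$. **A prime always denotes $\sum_j\partial/\partial s_j$**, the derivative along the lines $s+t\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. A superscript $(m)$ denotes $m$ primes, and $\{a,b\}=ab+ba$.

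**The determinant.** The $n$-th Airy function is

$$\operatorname{Ai}(x)=\frac1{2\pi}\int_{\mathbb R+ih}\exp\Big(\frac{i\mu^{2n+1}}{2n+1}+ix\mu\Big)d\mu ,\qquad h>0. \tag{1}$$

By Cauchy's theorem this is independent of $h$ and agrees with the definition in [T]. It is real on $\mathbb R$, and integration by parts gives $\partial_x^{2n}\operatorname{Ai}=(-1)^{n+1}x\operatorname{Ai}$. Define an operator $A$ on $L^2(\mathbb R_+,\mathbb C^r)$ and a function $F$ by

$$A(x,y)=\big(c_{jk}\operatorname{Ai}(x+y+s_j+s_k)\big)_{j,k=1}^r,\qquad F(s)=\det(1-A^2).$$

**The hierarchy.** For a matrix function $W$ put $U=W'-W^2$. The Lenard polynomials are defined by $\mathcal L_0=\frac12$ and

$$Z_k'=[U,\mathcal L_k],\qquad \mathcal L_{k+1}'=\mathcal L_k'''+2\{U,\mathcal L_k'\}+\{U',\mathcal L_k\}+[U,Z_k], \tag{2}$$

where $Z_k$ and $\mathcal L_{k+1}$ are differential polynomials in $U$ without constant term. As in [T], the definition presupposes that such polynomials exist ([OW]; Appendix A has a short proof). Put

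$$P_k=\mathcal L_k'+\{W,\mathcal L_k\},\quad E_k=[W,\mathcal L_k]-Z_k,\quad G_k=P_k'-[W,E_k],\quad H_k=\mathcal L_{k+1}-G_k .$$

The $n$-th equation of the hierarchy is

$$P_n=(-1)^{n+1}4^n\{S,W\}. \tag{PII}$$

**The Lax matrices.** Let $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, $\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$ and $J=\sigma_3\sigma_1$. Define the $2r\times2r$ block matrices

$$L=i\lambda\sigma_3+W\sigma_1,\qquad M_k=-2\lambda(E_k+P_k\sigma_1)+i(H_k\sigma_3+G_kJ),$$

$$M=i\big(\tfrac12\lambda^{2n}+S\big)\sigma_3+\sum_{k=0}^{n-1}(-4)^{-k-1}\lambda^{2n-2k-2}M_k .$$

These are the matrices of [T]. The coefficients called $F_{2n-2k-1},E_{2n-2k-1},G_{2n-2k-2},A_{2n-2k-2}$ there are $(-4)^{-k}$ times $-iP_k,\,-iE_k,\,\frac i2G_k,\,-\frac12H_k$.

**Theorem.** *Wherever $F\neq0$, let*

$$W=-2\,\big[A(1-A^2)^{-1}\big](0,0).$$

**(a)** *$W$ solves* (PII), *and $(\log F)''=-\operatorname{tr}W^2$.*

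**(b)** *For real $s$ with $\sigma=\min_j s_j\to+\infty$, we have $F\ne0$ and*

$$W_{jk}=-2c_{jk}\operatorname{Ai}(s_j+s_k)+O\big(\rho(2\sigma)^3\big).$$

*Here $\rho(x)=x^{-\frac{2n-1}{4n}}\exp\big(-\frac{2n}{2n+1}\sin\frac{\pi}{2n}\cdot x^{1+\frac1{2n}}\big)$ is, up to a constant factor, the amplitude of $\operatorname{Ai}$ at $+\infty$.*

**(c)** *If $\|C\|\le1$, then $F$ has no zero on $\mathbb R^r$, so $W$ is smooth there. For Hermitian $C$ this condition is also necessary for $F$ to have no real zero.*

**(d)** *For an arbitrary smooth matrix function $W$,*

$$M'-\partial_\lambda L-[L,M]=i\big((-4)^{-n}P_n+\{S,W\}\big)J .$$

*Hence the system $\Psi'=L\Psi$, $\partial_\lambda\Psi=M\Psi$ is compatible if and only if $W$ solves* (PII). *That is, it is an isomonodromic Lax pair for* (PII).

Parts (a), (b) and (d) give the two main results of [T], Corollary 1.2 and Proposition 1.1. Part (c) is the existence criterion of [T], stated for the determinant.

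## 2. Earlier proofs, and what is new

The case $n=r=1$ is due to Tracy and Widom [TW], and its formula for $W$ goes back to Ablowitz and Segur [AS]. Bertola and Cafasso [BC] treated $n=1$ and all $r$. For $r=1$, Le Doussal, Majumdar and Schehr [LMS] extended the direct method of [TW] and obtained a coupled differential system, which they matched with the hierarchy by computation for finitely many $n$. Krajenbrink [K] developed that method further. Cafasso, Claeys and Girotti [CCG] proved the case $r=1$ for all $n$, and Tarricone [T] proved the general case.

To my knowledge, every earlier proof valid for all $n$ uses a Riemann–Hilbert problem, even when $r=1$. So do the later variants [BCT, CT]. The proof in [T] has five stages:

1. Fourier conjugation to an integrable operator.
2. The Its–Izergin–Korepin–Slavnov theory.
3. A tau-function formula for the determinant.
4. Extraction of a Lax pair and solution of its compatibility equations.
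5. A small-norm analysis for the asymptotics.

**What is new is a proof that needs none of these stages.** It has two ingredients. First, the four matrices $[(1\pm A)^{-1}A^{(m)}(1\pm A)^{-1}](0,0)$ obey a single first-order rule (Lemma 1), which shows that the mixed signs produce the left side of (PII). Second, with mixed signs the right side of the Airy equation collapses in one line, (9), to the right side of (PII). The Lax pair becomes a separate telescoping sum. We also obtain the explicit error term in (b).

The tools have precedents. Rule (4) is Pöppe's [P], and Lemma 1 is a two-sided relative of a differentiation formula of Ferrari and Spohn [FS]. Resolvent formulas for the noncommutative KdV and mKdV hierarchies appear in [CS, M, BM]. In particular, the identity $y_k^+=\mathcal L_k$ obtained below is essentially the result that Malham [M] proves using an algebra of compositions. Lemma 2 is the Miura factorization of [GPZ]. We prove all of these in the form needed. From outside we use only textbook analysis and, in (b), the classical asymptotics of the scalar integral (1).

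## 3. Kernels and the determinant formula

Let $\mathcal K$ be the Banach algebra of continuous $r\times r$ matrix kernels on $[0,\infty)^2$ with

$$\|K\|_*=\sup e^{x+y}|K(x,y)|<\infty ,$$

and write $\langle K\rangle=K(0,0)$. By Cauchy–Schwarz, if $\Theta$ is bounded on $L^2$ and $K,\tilde K\in\mathcal K$, then

$$\|K\|\le\|K\|_*,\qquad K\Theta\tilde K\in\mathcal K,\qquad \|K\Theta\tilde K\|_*\le\|K\|_*\|\Theta\|\,\|\tilde K\|_* . \tag{3}$$

On the line $\mu=\xi+ih$ we have $|e^{i\mu^{2n+1}/(2n+1)}|=e^{-h\xi^{2n}+O(1+\xi^{2n-2})}$. So (1), with $h=2$, shows that $A$ is an entire $\mathcal K$-valued function of $s\in\mathbb C^r$. It also shows that each $A^{(m)}$ tends to $0$ in $\mathcal K$ along $s+t\mathbf 1$ as $t\to+\infty$. In particular $A$ is Hilbert–Schmidt and $F$ is entire.

Where $F\ne0$, put

$$R_\pm=(1\pm A)^{-1},\qquad Q=R_+R_-=\tfrac12(R_++R_-),\qquad\text{so that}\quad W=-2\langle AQ\rangle .$$

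Since $R_\pm=1\mp A+AR_\pm A$, these operators lie in $1+\mathcal K$ and are holomorphic in $s$.

Let $B,\tilde B$ be any two of $A,A',A'',\dots$. On their kernels a prime acts as twice the derivative in either variable. Hence

$$(B\tilde B)'(x,y)=2\int_0^\infty\partial_z\big(B(x,z)\tilde B(z,y)\big)dz=-2B(x,0)\tilde B(0,y).$$

Therefore, for $K,\tilde K\in\mathbb C1+\mathcal K$,

$$\langle K(B\tilde B)'\tilde K\rangle=-2\langle KB\rangle\langle\tilde B\tilde K\rangle . \tag{4}$$

In particular $Q(A^2)'$ has the finite-rank kernel $-2(QA)(x,0)A(0,y)$. Thus

$$(\log F)'=-\operatorname{Tr}\big(Q(A^2)'\big)=2\operatorname{tr}\langle AQA\rangle=2\operatorname{tr}\langle Q-1\rangle ,$$

$$(\log F)''=2\operatorname{tr}\langle Q(A^2)'Q\rangle=-4\operatorname{tr}\langle AQ\rangle^2=-\operatorname{tr}W^2 .$$

This is the second assertion of (a).

## 4. The Painlevé equation

For signs $\epsilon,\eta$ and $m\ge0$, put $T^m_{\epsilon\eta}=-\langle R_\epsilon A^{(m)}R_\eta\rangle$.

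**Lemma 1.**

$$(T^m_{\epsilon\eta})'+\epsilon\,WT^m_{\epsilon\eta}+\eta\,T^m_{\epsilon\eta}W=\tfrac12\big(T^{m+1}_{-\epsilon,\eta}+T^{m+1}_{\epsilon,-\eta}\big).$$

*Proof.* Let $B=A^{(m)}$. Insert $W=-2\langle QA\rangle$ and $R_\epsilon B=B-\epsilon AR_\epsilon B$, and apply (4) to both terms:

$$W\langle R_\epsilon BR_\eta\rangle=\big\langle Q\big((AB)'-\epsilon(A^2)'R_\epsilon B\big)R_\eta\big\rangle=\big\langle Q\big(AB'+(1-\epsilon A)A'R_\epsilon B\big)R_\eta\big\rangle .$$

Now $\epsilon QA=\frac12(R_{-\epsilon}-R_\epsilon)$, $Q(1-\epsilon A)=R_\epsilon$ and $\epsilon R_\epsilon A'R_\epsilon=-R_\epsilon'$. So

$$\epsilon W\langle R_\epsilon BR_\eta\rangle=\tfrac12\langle(R_{-\epsilon}-R_\epsilon)B'R_\eta\rangle-\langle R_\epsilon'BR_\eta\rangle .$$

The same computation with all products reversed gives

$$\eta\langle R_\epsilon BR_\eta\rangle W=\tfrac12\langle R_\epsilon B'(R_{-\eta}-R_\eta)\rangle-\langle R_\epsilon BR_\eta'\rangle .$$

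Add these two identities to the Leibniz formula for $\langle R_\epsilon BR_\eta\rangle'$. ∎

**Lemma 2.** *For any smooth $W$,*

$$E_k'=[W,P_k],\qquad \mathcal L_{k+1}'=G_k'-\{W,G_k\}. \tag{5}$$

*Proof.* Write $Y=\mathcal L_k$ and drop the index $k$. We use $[W,\{W,y\}]=\{W,[W,y]\}=[W^2,y]$. By (2), $E'=[W,Y']+[W^2,Y]=[W,P]$. Consequently

$$G'-\{W,G\}=\big(P''-\{W,P'\}\big)-\big([W,[W,P]]+[U,E]\big).$$

By the definitions of $P$ and $E$, the two parentheses equal

$$Y'''+2\{W',Y'\}+\{W'',Y\}-\{W,\{W,Y'\}\}-\{W,\{W',Y\}\}$$

and

$$[W,[W,Y']]+[W',[W,Y]]-[U,Z].$$

Subtract, using $\{a,\{b,y\}\}+[b,[a,y]]=\{\{a,b\},y\}$ twice. The result is $Y'''+2\{U,Y'\}+\{U',Y\}+[U,Z]$, which is $\mathcal L_{k+1}'$. ∎

### The left side of (PII)

For $k\ge0$ define

$$p_k=T^{2k}_{-+}+T^{2k}_{+-},\qquad e_k=T^{2k}_{-+}-T^{2k}_{+-},\qquad y^\pm_{k+1}=2T^{2k+1}_{\pm\pm},\qquad g_k=\tfrac12(y_{k+1}^++y_{k+1}^-).$$

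Lemma 1 gives

$$e_k'=[W,p_k],\qquad g_k=p_k'-[W,e_k],\qquad p_{k+1}=(y^\pm_{k+1})'\pm\{W,y^\pm_{k+1}\}. \tag{6}$$

Equating the two expressions for $p_{k+1}$ gives

$$(y^+_{k+1})'=g_k'-\{W,g_k\}. \tag{7}$$

Restrict to a complex line $s+t\mathbf 1$, $t\in\mathbb C$. There $F$ is entire and nonzero for large positive $t$, so the set $\{F\neq0\}$ is connected. As $t\to+\infty$, all $T^m_{\epsilon\eta}$ and all $W^{(m)}$ tend to $0$, and hence so do $E_k$ and $\mathcal L_{k+1}$. Two of these functions with the same derivative are therefore equal.

We have $p_0=-2\langle AQ\rangle=W=P_0$. If $p_k=P_k$, then comparing (6) and (7) with (5) gives in turn

$$e_k=E_k,\qquad g_k=G_k,\qquad y^+_{k+1}=\mathcal L_{k+1},\qquad p_{k+1}=P_{k+1}.$$

By induction, for every $k\ge0$,

$$\boxed{\,P_k=-\big\langle R_+A^{(2k)}R_-+R_-A^{(2k)}R_+\big\rangle .} \tag{8}$$

### The right side of (PII)

Let $X$ be multiplication by $x+S$. The Airy equation says exactly that

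$$A^{(2n)}=(-1)^{n+1}4^n(XA+AX).$$

Put $K_\pm=AR_\pm$, so that $R_\pm=1\mp K_\pm$. Then

$$R_\pm(XA+AX)R_\mp=(1\mp K_\pm)XK_\mp+K_\pm X(1\pm K_\mp)=XK_\mp+K_\pm X. \tag{9}$$

This is an identity of kernels, and all its integrals converge absolutely because the kernels decay exponentially. Finally, $\langle XK\rangle=S\langle K\rangle$, $\langle KX\rangle=\langle K\rangle S$ and $\langle K_++K_-\rangle=-W$. So (8) with $k=n$ reads

$$P_n=(-1)^{n+1}4^n\{S,W\}.$$

This proves (a). ∎

## 5. Asymptotics and absence of poles

**Proof of (b).** The classical saddle-point evaluation of (1), on the line $h=x^{1/(2n)}\sin\frac\pi{2n}$, gives

$$\operatorname{Ai}(x)=\rho(x)\Big(\beta_n\cos\Big(\tfrac{2n}{2n+1}\cos\tfrac{\pi}{2n}\cdot x^{1+\frac1{2n}}-\tfrac{(n-1)\pi}{4n}\Big)+o(1)\Big)$$

as $x\to+\infty$, with a constant $\beta_n>0$. Since $e^x\rho(x)$ is eventually decreasing, $\|A\|_*=O(\rho(2\sigma))$. Hence $F\ne0$ for large $\sigma$, and by (3),

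$$W+2\langle A\rangle=-2\langle A^3Q\rangle=O(\|A\|_*^3).\qquad∎$$

In the regime of [T] the differences $s_j-s_k$ stay bounded. The error is then at most $\rho(s_j+s_k)^{3-o(1)}$, which gives the relation $W_{jk}\sim-2c_{jk}\operatorname{Ai}(s_j+s_k)$ stated there. That relation has to be read relative to the amplitude $\rho$, because $c_{jk}$ may vanish and $\operatorname{Ai}$ oscillates when $n\ge2$.

**Proof of (c).** By (1), the map $\Phi f(x)=\int_{\mathbb R}\operatorname{Ai}(x+y)f(y)\,dy$ is a reflection followed by the Fourier multiplier $e^{i\mu^{2n+1}/(2n+1)}$. So it is unitary on $L^2(\mathbb R)$. Translating the $j$-th component by $s_j$ turns $A$ into $\Pi(C\otimes\Phi)\Pi$, where $\Pi$ projects onto $\bigoplus_jL^2(s_j,\infty)$. Thus $\|A\|\le\|C\|$.

Suppose $\|C\|\le1$ and $F(s)=0$. Then $A$ has an eigenvalue $\pm1$, with a unit eigenvector $f=\Pi f$. The function $g=(C\otimes\Phi)f$ satisfies $\|g\|\le1=\|\Pi g\|$, so it vanishes on a half-line. But $g$ is entire, by (1). Hence $g=0$, a contradiction.

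Now let $C$ be Hermitian with $\|C\|>1$, so that $A$ is compact and self-adjoint. Along a real line $s+t\mathbf 1$, the norm $\|A\|$ is continuous and tends to $0$ as $t\to+\infty$. It tends to $\|C\|$ as $t\to-\infty$, because $\Pi\to1$ strongly. So $\|A\|=1$ somewhere, and there $F=0$. ∎

## 6. The Lax pair

**Proof of (d).** Write $\nabla N=N'-[L,N]$. For $N=a+b\sigma_1+c\sigma_3+dJ$, block multiplication gives

$$\begin{aligned}\nabla N={}&(a'-[W,b])+(b'-[W,a]-2i\lambda d)\,\sigma_1\\&+(c'+\{W,d\})\,\sigma_3+(d'+\{W,c\}-2i\lambda b)\,J .\end{aligned} \tag{10}$$

By Lemma 2,

$$E_k'=[W,P_k],\qquad H_k'=-\{W,G_k\},\qquad G_k'+\{W,H_k\}=P_{k+1}.$$

Together with the definition of $G_k$ and $P_0=W$, this yields

$$\nabla M_k=i(P_{k+1}+4\lambda^2P_k)J,\qquad \nabla\Big(i\big(\tfrac12\lambda^{2n}+S\big)\sigma_3\Big)=i\sigma_3+i\big(\lambda^{2n}P_0+\{S,W\}\big)J .$$

The sum for $\nabla M$ therefore telescopes to

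$$\nabla M=i\sigma_3+i\big((-4)^{-n}P_n+\{S,W\}\big)J .$$

Since $\partial_\lambda L=i\sigma_3$, this is (d). ∎

The proof of the theorem is complete. The appendices only justify definition (2) and match our objects with those of [T].

## Appendix A. The Lenard polynomials exist

This is the classical Riccati argument of Gelfand and Dickey. The equation $\chi'+\chi^2=z^2-U$ recursively determines a formal series $\chi(z)=z+\sum_{j\ge1}\chi_jz^{-j}$. Each $\chi_j$ is a differential polynomial in $U$ without constant term. Put $\chi_\pm=\chi(\pm z)$ and

$$Y=z(\chi_+-\chi_-)^{-1},\qquad Z=Y\chi_+-\chi_-Y,\qquad V=\chi_-Y\chi_+ .$$

Differentiation gives $Y'=Y\chi_++\chi_-Y$, and then

$$Z'=[U,Y],\qquad Y''=\{z^2-U,Y\}+2V,\qquad 2V'=2z^2Y'-\{U,Y'\}-[U,Z].$$

Hence $4z^2Y'=Y'''+2\{U,Y'\}+\{U',Y\}+[U,Z]$. At $U=0$ we have $Y=\frac12$ and $Z=z$. So the coefficients of $(4z^2)^{-k}$ in $Y$ and $Z$ are the required $\mathcal L_k$ and $Z_k$.

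## Appendix B. Comparison with the Riemann–Hilbert solution

Let $\gamma$ be the contour of [T] in the upper half-plane. Put $\theta(\lambda)=\frac{i\lambda^{2n+1}}{4n+2}+i\lambda S$ and $\omega=e^\theta Ce^\theta$, so that $A(x,y)=\frac1{2\pi}\int_\gamma\omega(\mu)e^{i\mu(x+y)}d\mu$. Where $F\ne0$, define for $\operatorname{Im}\lambda>0$

$$u(\lambda)=1+\int_0^\infty(Q-1)(0,y)e^{i\lambda y}dy,\qquad v(\lambda)=\int_0^\infty(QA)(0,y)e^{i\lambda y}dy .$$

Insert the integral for $A$ in the last factor of $Q-1=QA\cdot A$ and of $Q\cdot A$. This gives

$$u(\lambda)=1-\frac1{2\pi i}\int_\gamma\frac{v(\mu)\omega(\mu)}{\lambda+\mu}d\mu,\qquad v(\lambda)=-\frac1{2\pi i}\int_\gamma\frac{u(\mu)\omega(\mu)}{\lambda+\mu}d\mu ,$$

and we use these formulas to define $u,v$ off $-\gamma$. By Plemelj's formula,

$$\Xi(\lambda)=\begin{pmatrix}u(\lambda)&v(-\lambda)\\v(\lambda)&u(-\lambda)\end{pmatrix}$$

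has jump $\begin{pmatrix}1&-\omega\\0&1\end{pmatrix}$ on $\gamma$, and $\Xi(-\lambda)=\sigma_1\Xi(\lambda)\sigma_1$. The densities are analytic and decay rapidly near the ends of $\gamma$, so $\Xi\sim1+\sum_j\Xi_j\lambda^{-j}$. Thus $\Xi$ solves the Riemann–Hilbert problem of [T]. Its first coefficient gives

$$W=-2i(\Xi_1)_{12},\qquad(\log F)'=-2i\operatorname{tr}(\Xi_1)_{11},$$

so our $W$ is the solution constructed there.

The function $\Psi=\Xi e^{\theta\sigma_3}$ has constant unipotent jumps that depend only on $C$. By Liouville's theorem, $\det\Psi=1$, $\Psi'\Psi^{-1}=L$, and $\tilde M=(\partial_\lambda\Psi)\Psi^{-1}$ is a polynomial in $\lambda$.

By (a) and (d), $N=\tilde M-M$ satisfies $\nabla N=0$. Its coefficients tend to $0$ as $t\to+\infty$, since all $\Xi_j$ and all $W^{(m)}$ do. By (10), its leading coefficient has $b=d=0$ and then $a'=c'=0$, so it vanishes. Hence $\tilde M=M$, and $\Psi$ solves the Lax pair with constant monodromy data.
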